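\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title[Periods and moduli of the $G_2$-Strominger system]{Periods and the dimension of the moduli space of the $G_2$-Strominger system}
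\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke, Garcia-Fernandez and Tipler proved that a solution of the $G_2$-Strominger system on a compact $7$-manifold $M$ has a finite-dimensional space of infinitesimal deformations. We show that a natural period map sends this space onto a Lagrangian subspace of $H^3(M)\oplus H^4(M)$. Hence its dimension is at least $b_3(M)$, and the excess is the dimension of the obstruction space. When equality holds and the structure group is compact, the moduli space is smooth of dimension $b_3(M)$ and a local Torelli theorem holds. We construct a solution with non-zero torsion which attains the bound. We also show that there is no upper bound, even when the bundle, the $G_2$-structure and the periods are fixed.
\end{abstract}

\maketitle

\section{Introduction}

One of the first things to ask about a geometric moduli space is its dimension. For anti-self-dual connections on a $4$-manifold, the expected answer is an index \cite{DK}. For torsion-free $G_2$-structures on a compact manifold $M$, Joyce \cite{Joy} proved that the moduli space is smooth of dimension $b_3(M)$, and that the classes of the $3$-form and of its Hodge dual immerse it as a Lagrangian submanifold of $H^3(M)\oplus H^4(M)$. In this paper we find the counterpart of these facts for $G_2$-structures with torsion coupled to instantons. Cohomology has real coefficients unless otherwise indicated.

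The equations come from compactifications of the heterotic string to three dimensions, and their mathematical study goes back to Friedrich and Ivanov \cite{FI}. Let $M$ be a compact connected oriented $7$-manifold and $P\to M$ a principal $G$-bundle. Here $G$ is any Lie group with a non-degenerate invariant symmetric pairing $\langle\,,\rangle$ on its Lie algebra. Fix $\lambda\in\R$. The unknowns are a $G_2$-structure $\phi$, with dual form $\psi=*\phi$, a function $f$, and a connection $\theta$ on $P$. They are required to satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
d\phi\wedge\phi&=7\lambda\,\vol, &\qquad d(e^{4f}\psi)&=0,\\
dH&=\langle F_\theta\wedge F_\theta\rangle, & F_\theta\wedge\psi&=0,
\end{aligned}
\end{equation}
where
\[
H=\tfrac76\lambda\phi-*(d\phi+4df\wedge\phi)
\]
is the torsion form. For $\lambda=0$ this is the \emph{$G_2$-Strominger system} of \cite{CGT}, and other values of $\lambda$ describe anti-de Sitter compactifications. In physics, $P$ is the product of the frame bundle with a gauge bundle, and the connection on $TM$ is one of the unknowns.

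Let $\cG$ be the group of automorphisms of $P$ covering diffeomorphisms isotopic to the identity. Let $\cM$ be the set of solutions modulo $\cG$, with the quotient of the $C^\infty$ topology. At a solution $x=(\phi,f,\theta)$, write $\bL$ for the linearization of \eqref{eq:system} and $\bP$ for the infinitesimal action of $\cG$. The space of infinitesimal deformations is
\[
H^1_x=\ker\bL/\im\bP .
\]
The main theorem of Clarke, Garcia-Fernandez and Tipler \cite[Theorems 1 and 4]{CGT} states that $H^1_x$ is finite-dimensional when $\lambda=0$. In \cite[Section 3]{CGT} they raise two further problems: to calculate its dimension by an index theorem, and to show that solutions come in smooth families of that dimension.

Several later works bear on these problems. De la Ossa, Larfors, Magill and Svanes described the solutions as critical points of a superpotential \cite{DLMS1}. Continuing \cite{DLS}, they found from its second variation that the deformation problem with a $B$-field has virtual dimension zero \cite{DLMS2}. Brongers \cite{Bro} built a formal finite-dimensional model with an effective potential, near the standard embedding and to first order in $\alpha'$. Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT} constructed families of solutions with $b_3(M)+1$ parameters, with $\lambda$ not prescribed, near a torsion-free structure carrying an acyclic instanton. The results below hold at an arbitrary solution of the exact equations.

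A solution has two natural cohomology classes. One is the class of $\Psi=e^{4f}\psi$. The other is the string class $[H-C(\theta)]$, where $C(\theta)$ is a Chern--Simons primitive of $\langle F_\theta\wedge F_\theta\rangle$ (see Section \ref{sec:periods}, and \cite{GRT} for its role in dimension six). Together they define the \emph{period map}
\[
\Per(x)=\big([H-C(\theta)],[\Psi]\big)\in H^3(M)\oplus H^4(M).
\]
The target has the symplectic form $((s,c),(s',c'))\mapsto\int_M (s\cup c'-s'\cup c)$. The derivative $d\Per_x$ is well defined on $H^1_x$, and we denote its kernel by $K_x\subset H^1_x$.

\begin{theorem}\label{thm:linear}
At every solution $x$ of \eqref{eq:system}, the image of
\[
d\Per_x\colon H^1_x\longrightarrow H^3(M)\oplus H^4(M)
\]
is a Lagrangian subspace. The spaces $H^1_x$ and $K_x^*$ are the kernel and the cokernel of a Fredholm operator of index $b_3(M)$. In particular,
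\[
\dim H^1_x=b_3(M)+\dim K_x\ \geq\ b_3(M).
\]
\end{theorem}

Thus the index does not depend on $P$, on the pairing or on $\lambda$. The theorem is compatible with the count in \cite{DLMS2}, since working with a $B$-field fixes the string class. Our second result identifies $K_x^*$ as the obstruction space, and gives smooth families when it vanishes.

\begin{theorem}\label{thm:local}
Let $x$ be a solution of \eqref{eq:system}. There are a finite-dimensional vector space $N$ and a real analytic function $\cW(c,n)$, defined near the origin of $H^4(M)\times N$, with the following properties.
\begin{enumerate}
\item The set $Z=\{\partial_n\cW=0\}$ parametrizes a family of solutions through $x$, which meets the $\cG$-orbit of every solution close to $x$. On $Z$ we have $\Per=(\partial_c\cW,[\Psi]+c)$. The derivative of $\partial_n\cW$ at the origin has kernel $H^1_x$ and cokernel $K_x^*$.
\item Suppose that $\dim H^1_x=b_3(M)$. Then, after shrinking, $Z$ is a manifold of dimension $b_3(M)$ and $\Per$ embeds it as a Lagrangian submanifold. If $G$ is compact, $Z$ is homeomorphic to an open neighbourhood of $[x]$ in $\cM$.
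\end{enumerate}
\end{theorem}

Part (2) does not assume that $x$ has trivial automorphism group. Our last result shows that the inequality in Theorem \ref{thm:linear} is optimal, and that the topology of $(M,P)$ neither determines $\dim H^1_x$ nor bounds it from above.

\begin{theorem}\label{thm:examples}
Let $\lambda=0$.
\begin{enumerate}
\item There is a compact $7$-manifold $M$ with $b_3(M)=5$ which carries, for every integer $d\geq5$, a solution $x$ with $H\neq0$, with $G$ a torus, and with $\dim H^1_x=d$.
\item Let $M$ be one of the $T^3$-bundles over a $K3$ surface of \cite[Section 4]{CGT}, with non-zero curvature. Let $P$ be the product of the orthonormal frame bundle with the trivial $SO(7)$-bundle. Use the pairing $\frac\alpha4(\tr_2-\tr_1)$, where $\alpha>0$ and $\tr_i$ is the matrix trace on the $i$th factor. Then there are solutions $x_j$ on $(M,P)$, all with the same $\phi$, the same $f$ and the same periods, such that $\dim H^1_{x_j}\to\infty$.
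\end{enumerate}
\end{theorem}

In both parts, the deformations that we count are tangent to families of solutions. Two questions remain open. We do not know whether $Z$ always has real dimension at least $b_3(M)$ when $K_x\neq0$. Nor do we know whether equality in Theorem \ref{thm:linear} can occur when $P$ has the frame bundle as a factor.

The proofs of Theorems \ref{thm:linear} and \ref{thm:local} restrict the superpotential of \cite{DLMS1} to a cohomology class of closed $4$-forms, in the manner of Hitchin \cite{Hit}, and combine this with the symbol calculation of \cite{CGT}. A precedent for the symplectic picture is the isotropic Abel--Jacobi map of Karigiannis and Leung \cite{KL}, for instantons over torsion-free structures. The ansatz in Theorem \ref{thm:examples}(1) is close to the nilmanifold solutions of \cite{FIUV,MRV}. The new point there is the calculation of all infinitesimal deformations, invariant or not.

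\section{Background on $G_2$-structures and the $G_2$-Strominger system}

\subsection{$G_2$-structures}

We follow the sign conventions of \cite{CGT}, and refer to \cite{Bry,Joy} for the facts in this subsection. A $G_2$-structure gives splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$. Here $\Lambda^2_{14}$ is the kernel of $\wedge\psi$, and $\Lambda^3_7=\{\iota_X\psi\}=\{*(\alpha\wedge\phi)\}$. The torsion components are defined by
\[
d\phi=\tau_0\psi+3\tau_1\wedge\phi+*\tau_3,\qquad d\psi=4\tau_1\wedge\psi+\tau_2\wedge\phi,
\]
with $\tau_2\in\Omega^2_{14}$ and $\tau_3\in\Omega^3_{27}$. Put $J=\frac43\pi_1+\pi_7-\pi_{27}$ on $\Lambda^3$. A variation $\dot\phi$ changes $\psi$ by $*J\dot\phi$ and $\vol$ by $\frac13\dot\phi\wedge\psi$. Consequently
\begin{equation}\label{eq:xi}
\dot\Psi=e^{4f}*J\xi,\qquad\text{where }\ \xi=\dot\phi+3\dot f\phi .
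\end{equation}
Since $J$ is invertible, we can use $(\Psi,f,\theta)$ as coordinates near any configuration, and we do so from now on. Tangent vectors lie in
\[
E=\Omega^4\oplus\Omega^0\oplus\Omega^1(\ad P).
\]
Let $E_c\supset E_e$ be the subspaces where $\dot\Psi$ is closed and exact, respectively. At a configuration $y=(\Psi,f,\theta)$, the infinitesimal action of $\zeta=(V,r)\in\Gamma(TM)\oplus\Omega^0(\ad P)$ is
\[
\bP_y\zeta=(\mathcal L_V\Psi,\ Vf,\ \iota_VF_\theta+d^\theta r).
\]
It lies in $E_e$ when $d\Psi=0$.

\subsection{Periods}\label{sec:periods}

If \eqref{eq:system} has a solution, we can fix a connection $\theta_0$ and a $3$-form $H_0$ with $dH_0=\langle F_{\theta_0}\wedge F_{\theta_0}\rangle$. For $\theta=\theta_0+a$, set
\[
C(\theta)=H_0+2\langle a\wedge F_{\theta_0}\rangle+\langle a\wedge d^{\theta_0}a\rangle+\tfrac13\langle a\wedge[a\wedge a]\rangle .
\]
Then
\begin{equation}\label{eq:CS}
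dC(\theta)=\langle F_\theta\wedge F_\theta\rangle,\qquad \dot C=2\langle\dot\theta\wedge F_\theta\rangle+d\langle\dot\theta\wedge a\rangle .
\end{equation}
So $H-C(\theta)$ is closed at a solution. Another choice of $(\theta_0,H_0)$ changes $\Per$ by a constant. For $u\in\ker\bL$ we write $d\Per_x(u)=(s(u),c(u))$. The class $c(u)=[\dot\Psi]$ makes sense for all $u\in E_c$.

\begin{lemma}\label{lem:periods}
At a solution, $d\Per_x$ vanishes on $\im\bP$. Each $g\in\cG$ changes $\Per$ by a translation, which depends only on the isotopy class of $g$.
\end{lemma}

\begin{proof}
Along $\bP(V,r)$, the form $\dot\Psi$ is exact. Modulo exact forms,
\[
\dot H-\dot C\equiv\iota_VdH-2\langle(\iota_VF_\theta+d^\theta r)\wedge F_\theta\rangle=-2d\langle r,F_\theta\rangle\equiv0 .
\]
An element $g\in\cG$ acts trivially on cohomology, so it translates the string class by $[g^*C(\theta)-C(g^*\theta)]$. This class is independent of $\theta$ by \eqref{eq:CS}. It is constant along isotopies by the first assertion.
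\end{proof}

\subsection{The superpotential}

Define
\[
\tau=d\phi\wedge\phi-7\lambda\,\vol,\qquad T=J^{-1}*(d\phi+2df\wedge\phi)-\tfrac7{12}\lambda\phi .
\]
In terms of the torsion components, $\tau=7(\tau_0-\lambda)\vol$ and
\[
d\Psi=e^{4f}\big(4(\tau_1+df)\wedge\psi+\tau_2\wedge\phi\big),
\]
while
\begin{equation}\label{eq:TH}
T-H=\tfrac74(\tau_0-\lambda)\phi+6*\big((\tau_1+df)\wedge\phi\big).
\end{equation}
Thus $T-H$ is a pointwise linear function of $(\tau,d\Psi)$. We may therefore replace $H$ by $T$ in the system, in its linearization at a solution, and in the definition of the periods.

On configurations with $d\Psi=0$, consider the following version of the superpotential of \cite{DLMS1}:
\[
W=\int_Me^{4f}\Big(\tfrac12d\phi\wedge\phi-\tfrac73\lambda\,\vol\Big)-\int_MC(\theta)\wedge\Psi .
\]

\begin{prop}\label{prop:variation}
Let $y$ be a configuration with $d\Psi=0$. For $u=(\dot\Psi,\dot f,\dot\theta)\in E_c$,
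\begin{equation}\label{eq:dW}
dW_y(u)=\int_M(T-C(\theta))\wedge\dot\Psi-\int_M\dot f\,e^{4f}\tau-2\int_M\langle\dot\theta\wedge F_\theta\rangle\wedge\Psi .
\end{equation}
Hence $y$ solves \eqref{eq:system} if and only if $dW_y$ vanishes on $E_e$. Moreover, whether or not $y$ is a solution, $dW_y(\bP_y\zeta)=0$ for all $\zeta$.
\end{prop}

\begin{proof}
Put $\chi=e^{2f}\phi$. Then $e^{4f}d\phi\wedge\phi=d\chi\wedge\chi$ and $\dot\chi=e^{2f}(\xi-\dot f\phi)$. The variation of $\frac12\int d\chi\wedge\chi$ is
\[
\int d\chi\wedge\dot\chi=\int e^{4f}(d\phi+2df\wedge\phi)\wedge\xi-\int\dot f\,e^{4f}d\phi\wedge\phi .
\]
By \eqref{eq:xi} and the symmetry of $J$, the first term on the right equals $\int J^{-1}*(d\phi+2df\wedge\phi)\wedge\dot\Psi$. The variation of $e^{4f}\vol$ is
\[
e^{4f}\big(\tfrac13\xi\wedge\psi-3\dot f\,\vol\big)=\tfrac14\phi\wedge\dot\Psi-3\dot f\,e^{4f}\vol .
\]
Together with \eqref{eq:CS} and $d\Psi=0$, this gives \eqref{eq:dW}. Since the pairing is non-degenerate, \eqref{eq:dW} vanishes on $E_e$ exactly when $d(T-C(\theta))=0$, $\tau=0$ and $F_\theta\wedge\Psi=0$. By \eqref{eq:TH}, these are the remaining equations of \eqref{eq:system}.

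Finally, the first integral in $W$ is diffeomorphism invariant. The variation of the second along $\bP_y(V,r)$ is
\[
\int2\langle(\iota_VF_\theta+d^\theta r)\wedge F_\theta\rangle\wedge\Psi+\int C(\theta)\wedge d\iota_V\Psi=\int\iota_V\big(\langle F_\theta\wedge F_\theta\rangle\wedge\Psi\big)=0 .\qedhere
\]
\end{proof}

\section{Infinitesimal moduli and the period map}\label{sec:linear}

Fix a solution $x$ and write $\bP=\bP_x$. We use the $L^2$ products $(\,,)$ given by the metric of $x$ and by any positive definite metric on $\ad P$.

\subsection{Ellipticity}

Up to a factor of $i$, which we omit throughout, the symbol of $\bP$ at a covector $v\neq0$ is
\[
\sigma_\bP(v)(V,r)=(v\wedge\iota_V\Psi,\ 0,\ v\otimes r).
\]
The corresponding variation of $\phi$ is $v\wedge\iota_V\phi$. The symbol is injective, because $\iota_V\phi$ has rank $6$ for $V\neq0$. The next lemma is the symbol calculation of \cite[Section 3.2]{CGT}, and we include a direct proof.

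\begin{lemma}\label{lem:symbol}
Let $v\neq0$. Suppose that $u=(\dot\Psi,\dot f,\dot\theta)$ satisfies, at a point,
\[
v\wedge\dot\Psi=0,\qquad v\wedge*\big(v\wedge(\dot\phi+4\dot f\phi)\big)=0,\qquad v\wedge\dot\theta\wedge\psi=0 .
\]
Then $u\in\im\sigma_\bP(v)$.
\end{lemma}

\begin{proof}
Take $|v|=1$ and identify vectors with covectors. The third equation says that the cross product of $v$ with each component of $\dot\theta$ vanishes, so $\dot\theta=v\otimes r$. The second gives $v\wedge(\dot\phi+4\dot f\phi)=0$. Hence $\dot\phi+4\dot f\phi=v\wedge\nu$ with $\nu\in\Lambda^2v^\perp$. Put $\omega=\iota_v\phi$. By \eqref{eq:xi}, the first equation becomes
\begin{equation}\label{eq:symbol}
\iota_vJ(v\wedge\nu)=\tfrac43\dot f\omega .
\end{equation}
Decompose $\nu=\nu_1+\nu_6+\nu_8$ under the stabilizer $SU(3)$ of $v$, with $\nu_1\in\R\omega$. We have $\pi_1(v\wedge\omega)=\frac37\phi$, so $\iota_v\pi_1(v\wedge\nu)=\frac37\nu_1$. Next, $\nu_6=\iota_v\iota_X\psi$ for some $X\perp v$. Since $|\iota_v\iota_X\psi|^2=2|X|^2$ and $|\iota_X\psi|^2=4|X|^2$, we get $\iota_v\pi_7(v\wedge\nu)=\frac12\nu_6$. As $J=-1+\frac73\pi_1+2\pi_7$, the left side of \eqref{eq:symbol} equals $-\nu_8$. Therefore $\dot f=0$ and $\nu_8=0$. The injective equivariant map $V\mapsto v\wedge\iota_V\phi$ has image $v\wedge(\Lambda^2_1\oplus\Lambda^2_6)$, and this image contains $\dot\phi$.
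\end{proof}

\begin{remark}\label{rem:overdet}
Add the condition $\bP^*u=0$ to $\bL u=0$, and differentiate once all the equations of first order. By Lemma \ref{lem:symbol}, the resulting second order system has injective symbol. Its solutions therefore satisfy interior elliptic estimates. The same applies to the quasilinear system formed by \eqref{eq:system} and $\bP^*(y-x)=0$, for $y$ close to $x$ in $C^3$.
\end{remark}

\subsection{The Hessian and its index}

For $y$ near $x$, define $\bG(y)\in E$ by requiring $(\bG(y),u)$ to equal the right side of \eqref{eq:dW} for all $u\in E$. This is a first order differential operator in $y$. Let $\bD$ be its linearization at $x$. For $u,w\in E_c$, put
\[
b(u,w)=(\bD u,w).
\]
This is the Hessian of $W$ on the affine space $x+E_c$, so it is symmetric. Linearizing \eqref{eq:dW} and using \eqref{eq:TH}, we obtain
\begin{gather}
\ker\bL=\{u\in E_c:\ b(u,E_e)=0\},\label{eq:kerL}\\
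b(u,w)=\int_Ms(u)\cup c(w)\qquad\text{for }u\in\ker\bL,\ w\in E_c.\label{eq:bperiod}
\end{gather}
In particular $b(\im\bP,E_c)=0$, by Lemma \ref{lem:periods}.

Let $\cH\cong H^4(M)$ be the space of harmonic $4$-forms, viewed inside $E_c$, and let $\Sigma=E_e\cap\ker\bP^*$. There are orthogonal decompositions
\[
E_c=\cH\oplus E_e,\qquad E_e=\Sigma\oplus\im\bP .
\]
Let $p_e$, $p_\bP$ and $p=p_e-p_\bP$ be the orthogonal projections onto $E_e$, $\im\bP$ and $\Sigma$. They are built from the Green operators of the Hodge Laplacian and of $\bP^*\bP$, so they are pseudodifferential operators of order zero. The principal symbols of $p_e$ and $p_\bP$ are the orthogonal projections onto $\{v\wedge\dot\Psi=0\}$ and $\im\sigma_\bP(v)$. We denote the $L^2_l$ Sobolev completion of $\Sigma$ by $\Sigma_l$.

\begin{prop}\label{prop:fredholm}
The operator $p\bD\colon\Sigma_{l+1}\to\Sigma_l$ has a finite-dimensional kernel $N\subset\Sigma$. Its image is the $L^2$-orthogonal complement of $N$.
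\end{prop}

\begin{proof}
Let $B$ be an invertible positive self-adjoint elliptic operator of order one on $E$. The operator
\[
\mathbf A=p\bD p+(1-p)B(1-p)
\]
is formally self-adjoint, commutes with $p$, and is invertible on $\ker p$. It suffices to show that it is elliptic.

Suppose that $u\in\im\sigma_p(v)$ and $\sigma_p\sigma_\bD u=0$. Since $b(E_e,\im\bP)=0$, we have $p_\bP\bD p_e=0$, and hence $\sigma_{p_e}\sigma_\bD u=0$. By \eqref{eq:dW}, this means that the symbols of the linearizations satisfy
\[
v\wedge\sigma(\dot T-\dot C)=0,\qquad\sigma(\dot\tau)=0,\qquad v\wedge\dot\theta\wedge\psi=0 .
\]
By \eqref{eq:CS}, $v\wedge\sigma(\dot C)=0$. As $v\wedge\dot\Psi=0$ and $\sigma(\dot\tau)=0$, equation \eqref{eq:TH} gives
\[
\sigma(\dot T)=\sigma(\dot H)=-*\big(v\wedge(\dot\phi+4\dot f\phi)\big).
\]
Lemma \ref{lem:symbol} now shows that $u\in\im\sigma_\bP(v)$. But $u$ is orthogonal to this space, so $u=0$.
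\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Proposition \ref{prop:fredholm}, the operator
\begin{equation}\label{eq:Q}
\mathbf Q=p\bD\colon\ \cH\oplus\Sigma_{l+1}\longrightarrow\Sigma_l
\end{equation}
is Fredholm of index $\dim\cH=b_4(M)=b_3(M)$. Its kernel and the orthogonal complement of its image consist of smooth sections.

An element $u\in\cH\oplus\Sigma$ is in the kernel exactly when $b(u,\Sigma)=0$, or equivalently when $b(u,E_e)=0$. By \eqref{eq:kerL},
\[
\ker\mathbf Q=\ker\bL\cap\ker\bP^*\cong H^1_x .
\]
An element $w\in\Sigma$ is orthogonal to the image exactly when $b(w,E_c)=0$. By \eqref{eq:kerL}, \eqref{eq:bperiod} and Poincar\'e duality, this says that $w\in\ker\bL$ and $s(w)=0$. Also, $\Sigma$ is the subspace of $\cH\oplus\Sigma$ defined by $c=0$. So the orthogonal complement of the image is $K_x$, and $\dim H^1_x-\dim K_x=b_3(M)$.

It follows that the image of $d\Per_x$ has dimension $b_3(M)$, half that of the target. It is isotropic, by \eqref{eq:bperiod} and the symmetry of $b$. Hence it is Lagrangian.
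\end{proof}

\section{Local structure of the moduli space}

We keep the notation of Section \ref{sec:linear}, and fix $l\geq6$, so that $L^2_{l+1}\subset C^3$. Let $\Sigma'$ be the orthogonal complement of $N$ in $\Sigma$, with projection $p'$. We begin with two lemmas on the action of $\cG$. The first is the usual gauge fixing argument (cf.\ \cite{Ebin}).

\begin{lemma}\label{lem:slice}
Every configuration $y$ that is $C^\infty$-close to $x$ is $\cG$-equivalent to a smooth configuration $\gamma(y)$ with $\bP^*(\gamma(y)-x)=0$. The map $\gamma$ is continuous into $L^2_{l+1}$, and $\gamma(y)=y$ if $\bP^*(y-x)=0$.
\end{lemma}

\begin{proof}
Regard $\zeta$ as a $G$-invariant vector field on $P$. The exponential map of a $G$-invariant linear connection on $P$ turns a $C^1$-small $\zeta$ into an automorphism $e(\zeta)$ isotopic to the identity. For $\zeta\in L^2_{l+2}$ orthogonal to $\ker\bP$, and $y\in C^{l+3}$, the map
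\[
(\zeta,y)\longmapsto\bP^*(e(\zeta)^*y-x)\in L^2_l\cap(\ker\bP)^\perp
\]
is of class $C^1$. Its derivative in $\zeta$ at $(0,x)$ is the isomorphism $\bP^*\bP$. The implicit function theorem gives a unique small zero $\zeta(y)$. It solves a second order elliptic equation, so it is smooth when $y$ is.
\end{proof}

\begin{lemma}\label{lem:noether}
Let $y$ be close to $x$ in $L^2_{l+1}$, with $y-x$ in the completion of $\cH\oplus\Sigma$. If $p\bG(y)=0$, then $y$ is a smooth solution of \eqref{eq:system}. On the set of such $y$, the $L^2_{l+1}$ and $C^\infty$ topologies agree.
\end{lemma}

\begin{proof}
Let $z=p_e\bG(y)$. By hypothesis $z=\bP\zeta$ for some $\zeta\perp\ker\bP$, and $\|\zeta\|_{L^2_1}\leq C\|z\|_{L^2}$. The last assertion of Proposition \ref{prop:variation} extends to Sobolev configurations by continuity, and $\bP_y\zeta$ lies in the closure of $E_e$. Hence
\[
0=(\bG(y),\bP_y\zeta)=(z,\bP_y\zeta)\geq\big(1-C'\|y-x\|_{C^1}\big)\|z\|^2_{L^2}.
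\]
So $z=0$, and $y$ solves \eqref{eq:system}. The remaining claims follow by elliptic bootstrapping from Remark \ref{rem:overdet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) The map $\bG$ is real analytic from a neighbourhood of $x$ in $L^2_{l+1}$ to $L^2_l$. Indeed, in local frames adapted to $x$ it is polynomial in first derivatives and analytic in the fields, and $L^2_l$ is a Banach algebra. By Proposition \ref{prop:fredholm}, $p'\bD\colon\Sigma'_{l+1}\to\Sigma'_l$ is an isomorphism. So, for small $(c,n)\in\cH\times N$, the equation
\[
p'\bG(x+c+n+w)=0
\]
has a unique small solution $w=w(c,n)\in\Sigma'_{l+1}$, which is analytic in $(c,n)$. Set
\[
y(c,n)=x+c+n+w(c,n),\qquad\cW(c,n)=W(y(c,n)).
\]
Since $\bG(y(c,n))\perp\Sigma'$, we have
\begin{equation}\label{eq:dcW}
d\cW_{(c,n)}(\dot c,\dot n)=\big(\bG(y(c,n)),\dot c+\dot n\big).
\end{equation}
Thus $\partial_n\cW=0$ if and only if $p\bG(y(c,n))=0$. By Lemma \ref{lem:noether}, this holds if and only if $y(c,n)$ is a smooth solution. If $y$ is any solution close to $x$, then $\gamma(y)-x\in\cH\oplus\Sigma$, and the uniqueness of $w$ shows that $\gamma(y)$ belongs to this family.

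On $Z$, equations \eqref{eq:dcW} and \eqref{eq:dW} identify $\partial_c\cW\in H^4(M)^*=H^3(M)$ with the string class. The derivative of $\partial_n\cW$ at the origin is obtained from \eqref{eq:Q} by eliminating the invertible block $p'\bD|_{\Sigma'}$. So it has the same kernel and cokernel as $\mathbf Q$.

(2) By Theorem \ref{thm:linear}, the hypothesis means that $K_x=0$. Then $\partial_n\cW$ is a submersion at the origin, and $Z$ is a manifold with tangent space $H^1_x$. As $d\Per_x$ is injective, $\Per$ is an embedding after shrinking $Z$. The Liouville form $s\cdot dc$ pulls back to $d(\cW|_Z)$, so the image is Lagrangian.

Identify $Z$ with its family of solutions, and shrink it to lie in the domain of $\gamma$. The map $Z\to\cM$ is continuous by Lemma \ref{lem:noether}. It is also open: if $U\subset Z$ is open, then the solutions in $\gamma^{-1}(U)$ form an open set with the same image in $\cM$ as $U$.

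It remains to prove that this map is injective near $x$ when $G$ is compact. Otherwise there are $y_j\neq y_j'$ in $Z$, both tending to $x$, with $y'_j=g_j^*y_j$ and $g_j\in\cG$. Fix a bi-invariant metric on $G$. Each configuration then defines a Kaluza--Klein metric on the compact manifold $P$. The $g_j$ are isometries between metrics which converge smoothly to that of $x$. By the properness of the action of diffeomorphisms on metrics \cite{Ebin}, a subsequence converges smoothly to an automorphism $g$, and $g^*x=x$. For large $j$, the map $g_jg^{-1}$ has the form $e(\zeta)$ with $\zeta$ small. Hence $g_j$ is isotopic to $g$, and $g\in\cG$. By Lemma \ref{lem:periods}, $g_j$ and $g$ translate the periods by the same vector, which is zero because $g$ fixes $x$. So $\Per(y_j)=\Per(y_j')$, contradicting the injectivity of $\Per$ on $Z$.
\end{proof}

\begin{remark}
The condition $K_x=0$ is not necessary for smoothness. If $G$ is trivial and $\phi$ is torsion-free, then $\dim H^1_x=b_3(M)+1$ by \cite[Section 3.1]{CGT}. In this case the Lagrangian is $0\oplus H^4(M)$, and $K_x$ is generated by the scaling $(t^3\phi,f-\log t)$.
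\end{remark}

\section{New solutions and their deformations}

In this section $\lambda=0$. We prove the two parts of Theorem \ref{thm:examples} in turn.

\subsection{A solution attaining the lower bound}

On $\C^3$, put $\omega_j=\frac i2dz_j\wedge d\bar z_j$. Define six real primitive $(1,1)$-forms by
\begin{gather*}
\beta=\omega_1-\omega_2,\qquad\eta_0=\omega_1+\omega_2-2\omega_3,\\
\eta_1+i\eta_2=dz_1\wedge d\bar z_3,\qquad\eta_3+i\eta_4=dz_2\wedge d\bar z_3 .
\end{gather*}
We have $\beta^2=-2\omega_1\wedge\omega_2$, $\eta_1^2+\eta_2^2=-4\omega_1\wedge\omega_3$ and $\eta_3^2+\eta_4^2=-4\omega_2\wedge\omega_3$. Therefore
\begin{equation}\label{eq:relation}
\beta^2=-\eta_0^2+\eta_1^2+\eta_2^2+\eta_3^2+\eta_4^2=\langle\eta\wedge\eta\rangle,
\end{equation}
where $\eta=(\eta_0,\dots,\eta_4)$ and $\R^5$ has the pairing $\operatorname{diag}(-1,1,1,1,1)$. We also need the following observation:
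\begin{equation}\label{eq:indep}
\beta\wedge\beta,\ \beta\wedge\eta_0,\ \dots,\ \beta\wedge\eta_4\quad\text{are linearly independent.}
\end{equation}
Indeed, up to non-zero factors these are $\omega_1\wedge\omega_2$, $(\omega_1-\omega_2)\wedge\omega_3$, and the real and imaginary parts of $\omega_2\wedge dz_1\wedge d\bar z_3$ and $\omega_1\wedge dz_2\wedge d\bar z_3$.

Let $\varrho=e^{2\pi i/3}$ and $X=\C^3/\epsilon\,\Z[\varrho]^3$, where $\epsilon>0$ will be chosen small. The group $\Z_3$ acts on $X$ by multiplication by $\varrho$, and it preserves the six forms. The periods of each of them lie in $3\ell\Z$, where $\ell$ is either $\epsilon^2/6$ or $\sqrt3\epsilon^2/6$. For each form, take a principal $\R/\ell\Z$-bundle with a connection whose curvature is one third of that form, and take the tensor product of its three translates under $\Z_3$. The product has the given form as its curvature. Cyclic permutation of the factors lifts the $\Z_3$-action to it. The lift preserves the connection and is trivial on the fibres over the fixed points.

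Let $\tilde M\to X$ be the circle bundle obtained from $\beta$, with connection form $\sigma$, so that $d\sigma=\beta$. Compose the generator of $\Z_3$ with the rotation of the fibres by a third of a turn. The resulting action is free, and we set
\[
M=\tilde M/\Z_3 .
\]
The five bundles obtained from the $\eta_a$ pull back to $\tilde M$ and descend to $M$. They give a $T^5$-bundle $P\to M$ with a connection $\theta$ of curvature $\eta$.

Call a tensor on $M$ \emph{constant} if its lift to $\tilde M$ has constant coefficients in the coframe $(\sigma,dz_j,d\bar z_j)$. Write $\Lambda^{1,1}$ for the real constant $(1,1)$-forms on $\C^3$. By $\Z_3$-invariance, the constant forms of degrees $1$, $2$ and $3$ are
\[
\R\sigma,\qquad\Lambda^{1,1},\qquad(\sigma\wedge\Lambda^{1,1})\oplus\operatorname{Re}\Lambda^{3,0}.
\]

\begin{lemma}
The manifold $M$ has $b_3(M)=5$.
\end{lemma}

\begin{proof}
Since $\tilde M$ is a nilmanifold, constant forms compute the cohomology of $M$ \cite{Nom}. All constant $2$-forms are closed. The kernel of $\beta\wedge$ on $\Lambda^{1,1}$ contains $\omega_1+\omega_2$ and the real and imaginary parts of $dz_1\wedge d\bar z_2$. By \eqref{eq:indep} it has dimension exactly $3$. So the closed constant $3$-forms have dimension $3+2$.
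\end{proof}

Consider the constant configurations
\begin{equation}\label{eq:ansatz}
\phi=t\sigma\wedge\omega+\operatorname{Re}\Omega,\qquad f\in\R,\qquad\theta+q\sigma .
\end{equation}
Here $t>0$, $q\in\R^5$, $\omega\in\Lambda^{1,1}$ is positive, and $\Omega$ is a $(3,0)$-form normalized so that $(\omega,\Omega)$ is an $SU(3)$-structure. The parameters $t$, $\omega$ and the phase of $\Omega$ are local coordinates on the $11$-dimensional space of constant $3$-forms. The dual form $\psi=\frac12\omega^2-t\sigma\wedge\operatorname{Im}\Omega$ is closed. Moreover $d\phi=t\beta\wedge\omega$, and so
\[
d\phi\wedge\phi=t^2\sigma\wedge\beta\wedge\omega^2,\qquad H=t^2\sigma\wedge\big(\beta-(\Lambda_\omega\beta)\,\omega\big).
\]
The last term is a multiple of the function $\Lambda_\omega\beta$, whose vanishing is the first equation of \eqref{eq:system}. Thus the system, and likewise its linearization at a solution, reduces to that given by
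\begin{equation}\label{eq:reduced}
\beta\wedge\omega^2=0,\qquad\eta\wedge\omega^2=0,\qquad t^2\beta^2=\langle(\eta+q\beta)\wedge(\eta+q\beta)\rangle .
\end{equation}
By \eqref{eq:relation}, we get a solution $x$ with $H=\sigma\wedge\beta\neq0$ by taking
\[
t=1,\quad\omega=\omega_1+\omega_2+\omega_3,\quad\Omega=dz_1\wedge dz_2\wedge dz_3,\quad f=0,\quad q=0.
\]

\begin{lemma}\label{lem:constant}
For $\epsilon$ small, $H^1_x$ is isomorphic to the space of constant elements of $\ker\bL$.
\end{lemma}

\begin{proof}
The bundle $\ad P$ is trivial, and we give it a constant metric. In our coframe, $\bL$ and $\bP^*$ have constant coefficients which do not depend on $\epsilon$. Let $u\in\ker\bL\cap\ker\bP^*$, lifted to $\tilde M$, and let $\bar u$ be its componentwise average. The dual frame is divergence free, so $\bar u$ solves the same equations. Hence so does $u'=u-\bar u$.

Write $\partial u'$ for the derivatives of the components along the frame. The universal cover of $\tilde M$ is a nilpotent Lie group on which the frame is left invariant, and neither depends on $\epsilon$. The interior estimate of Remark \ref{rem:overdet}, applied on unit balls in this group, gives
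\[
\sup|\partial u'|\leq C\sup|u'|
\]
with $C$ independent of $\epsilon$. On the other hand, each component of $u'$ vanishes somewhere, and $\tilde M$ has diameter $O(\epsilon)$. So $\sup|u'|\leq C'\epsilon\sup|\partial u'|$. For small $\epsilon$ this forces $u'=0$.

Conversely, let $u$ be constant. Then $\bP^*u=(V,r)$ is constant, so $V$ is a constant multiple of the generator of the circle action. Hence $\bP(V,r)=0$, and therefore $\bP^*u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(1)]
The linearization of \eqref{eq:reduced} at $x$ is
\[
\beta\wedge\omega\wedge\dot\omega=0,\qquad\eta\wedge\omega\wedge\dot\omega=0,\qquad\beta\wedge\big(\dot t\beta-\langle\dot q,\eta\rangle\big)=0 .
\]
By \eqref{eq:indep}, the last equation gives $\dot t=0$ and $\dot q=0$. The map $\dot\omega\mapsto\omega\wedge\dot\omega$ is an isomorphism $\Lambda^{1,1}\to\Lambda^{2,2}$, so the other equations are six independent conditions on $\dot\omega$. They leave three parameters. The phase of $\Omega$ and the constant $f$ are free. By Lemma \ref{lem:constant}, $\dim H^1_x=5=b_3(M)$.

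For $d=5+m$, multiply $P$ by the trivial $T^m$-bundle, with the trivial connection and the standard positive pairing. The new components of the curvature vanish, so each new component $a\in\Omega^1$ of $\dot\theta$ decouples in $\bL$ and $\bP^*$. It satisfies $da\wedge\psi=0$ and $d^*a=0$. The argument of Lemma \ref{lem:constant}, with a bound on $\epsilon$ independent of $m$, shows that $a\in\R\sigma$. Conversely, $\sigma$ satisfies these equations. So the dimension is $5+m$.

All these deformations integrate. Take $q=0$, take $\omega$ subject to the first two equations of \eqref{eq:reduced}, put the connection $q'\sigma$ with $q'\in\R^m$ on the new factor, and set $t^2=1+|q'|^2$.
\end{proof}

\subsection{Unbounded dimension on $T^3$-bundles over $K3$ surfaces}

We recall the construction of \cite[Section 4.1]{CGT}. Let $S$ be a $K3$ surface with a hyperk\"ahler triple, now denoted $\omega_1,\omega_2,\omega_3$. Let $\pi\colon M\to S$ be a $T^3$-bundle with connection $(\sigma_1,\sigma_2,\sigma_3)$, whose curvature forms $\beta_i$ are anti-self-dual. For $t>0$ and a positive function $h$ on $S$, put
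\[
\phi=t^3\sigma_1\wedge\sigma_2\wedge\sigma_3-th\sum_i\sigma_i\wedge\omega_i,\qquad f=-\tfrac14\log h .
\]
If $\theta$ is the pull-back of an anti-self-dual connection on $S$, then $(\phi,f,\theta)$ solves \eqref{eq:system} provided that
\begin{equation}\label{eq:scalar}
\Delta h=t^2\sum_i|\beta_i|^2+*_4\langle F_\theta\wedge F_\theta\rangle .
\end{equation}
We assume that $\beta_1\neq0$. Let $Q_k\to S$ be the $SU(2)$-bundle with $c_2=k$.

\begin{lemma}\label{lem:trivial}
The bundle $\pi^*Q_k$ is trivial for infinitely many $k>0$.
\end{lemma}

\begin{proof}
The map $\pi$ factors through the circle bundle $Y\to S$ with curvature $\beta_1$. By the Gysin sequence, $H^4(Y,\Z)\cong\Z/m$ for some $m\geq1$. For $k=2mj$, the bundle $Q_k$ is the pull-back of the bundle with $c_2=2j$ on $S^4$, under a map $S\to S^4$ of degree $m$. The composite $Y\to S^4$ is zero on $H^4(\,\cdot\,,\Z)$, so it is null-homotopic on the $4$-skeleton. It therefore factors, up to homotopy, through a wedge of $5$-spheres. Every class in $\pi_5(S^4)$ is a suspension, so composition with it is additive. Since $\pi_5(BSU(2))=\Z/2$, a bundle with even $c_2$ pulls back trivially to each $5$-sphere.
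\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(2)]
Let $R$ be the curvature of the Levi-Civita connection $\nabla^S$. It is anti-self-dual, and $\int_S\tr R\wedge R>0$. Choose $t$ so that $t^2\sum_i|\beta_i|^2-\frac\alpha4*_4\tr R\wedge R$ has integral zero. Then choose $h>0$ with $\Delta h$ equal to this function. This fixes $\phi$ and $f$.

Let $k$ be large and as in Lemma \ref{lem:trivial}. By Taubes \cite{Tau}, $Q_k$ has an irreducible anti-self-dual connection $B$. On a hyperk\"ahler surface such a connection is unobstructed, by the Weitzenb\"ock formula. Its moduli space is smooth near $[B]$, with tangent space $H^1_B$ of dimension $8k-12$ (see \cite{DK}).

Trivialize $\pi^*Q_k$. Then $B$ induces a metric connection $\hat B$ on $\underline{\R^3}=\pi^*\ad Q_k$. Identify $TM$ isometrically with $\underline{\R^3}\oplus\pi^*TS$, and put
\[
\nabla=\hat B\oplus\pi^*\nabla^S\ \text{ on }TM,\qquad A=\hat B\oplus d\ \text{ on }\underline{\R^3}\oplus\underline{\R^4},\qquad\theta=\nabla\times A .
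\]
The two copies of $\hat B$ cancel in the pairing, so $\langle F_\theta\wedge F_\theta\rangle=-\frac\alpha4\tr R\wedge R$. Hence \eqref{eq:scalar} holds, and we obtain a solution $x$ on $(M,P)$. The same cancellation gives $\langle\dot\theta\wedge F_\theta\rangle=0$ along any path of connections $\hat B$. By \eqref{eq:CS}, the periods are independent of $k$ and of $B$.

Varying $B$ gives a linear map from the harmonic space $H^1_B$ to $K_x$. Suppose that $a$ lies in its kernel, so that the corresponding deformation equals $\bP(V,r)$. Then $V$ preserves $\phi$, so it is a Killing field. If $V=0$, the $\mathfrak{so}(3)$-component of the variation of $A$ gives $\pi^*a=d^{\hat B}r'$ for some $r'$. Averaging over the fibres of $\pi$ shows that $a$ is $d^B$-exact, and hence $a=0$. The Killing fields of a connected $7$-manifold form a space of dimension at most $28$, so the kernel has dimension at most $28$. Therefore
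\[
\dim H^1_x\geq b_3(M)+8k-40,
\]
which tends to infinity with $k$.
\end{proof}

\end{document}
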